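\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Gn}{\Gamma_n}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RG}{R_{\Gamma}}
\newcommand{\Rz}{R_{\mathbb Z}(\Gamma)}
\newcommand{\FG}{\mathcal F_{\Gamma}}
\newcommand{\FL}{\mathcal F_{L}}
\newcommand{\E}{\mathcal E}
\newcommand{\gs}{\mathfrak g}
\newcommand{\hs}{\mathfrak h}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\bu}{_{\bullet}}

\begin{document}

\title[Vertex algebras via finite groups]
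{Vertex algebras and their twisted modules via finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The basic representation of an affine Lie algebra of ADE type is built from the root lattice by means of vertex operators \cite{FK, Se}. These operators are a small part of a larger structure. For any integral lattice $L$, every vector of the Fock space $V_L$ has a vertex operator of its own, and $V_L$ is a vertex (super)algebra \cite{B1, FLM}. An isometry of $L$ of finite order gives rise to twisted modules, among which are the basic representations of the twisted affine algebras \cite{Le, KP, DL, BK}.

Following a proposal in \cite{W1}, Frenkel, Jing and Wang \cite{FJW1} obtained such Fock spaces from finite groups. Let $\G$ be a finite group, $\Rz$ its lattice of virtual characters, and $R(\Gn)$ the space of class functions on the wreath product $\Gn=\G^n\rtimes S_n$. A self-dual virtual character $\xi$ defines a bilinear form on $\Rz$. They showed that induction and restriction produce a Heisenberg algebra and the vertex operators of the vectors $e^{\al}$ on
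\[
 \FG=\Bigl(\bigoplus_{n\ge0}R(\Gn)\Bigr)\otimes\C[\Rz].
\]
For $\G\subset SU_2$ this yields the basic representation of the affine algebra which McKay \cite{Mc} attaches to $\G$. They asked for a group theoretic construction of the entire vertex algebra $\FG$.

The question was taken up in \cite{FW, W2}. Convolution in the class algebras gives the Virasoro algebra \cite{FW}, and Jucys--Murphy elements give $\mathcal W_{1+\infty}$ algebras \cite{LT, W2}. These constructions use the trivial weight $\xi$ and do not involve the lattice factor. The generating vertex operators have been lifted to complexes of functors \cite{CL}, and their twisted versions for the isometry $-1$ have been obtained from spin characters \cite{FJW2, JW}. To our knowledge, the vertex operator of an arbitrary character of $\Gn$ has not been constructed from the groups.

In this paper we solve the problem of \cite{FJW1} for all $\G$ and $\xi$, and we extend the solution to twisted modules. Besides induction and restriction, one further operation is needed. The group $\Gn$ permutes the set $\{1,\dots,n\}\times\G$, so for $x\in\Gn$ and $S\subset\{1,\dots,n\}$ there is a \emph{first return map} $x_S$ of $x$ to $S\times\G$. It lies in a smaller wreath product, although $x\mapsto x_S$ is not a homomorphism.

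Here is the construction. For a vector $a=u\otimes e^{\al}$ put
\[
 a[x,S]=u(x_S)\prod_{C\cap S=\emptyset}\al(x(C)),
\]
where $C$ runs over the cycles of $x$ and $x(C)$ is the cycle product. Let $T(z)a$ be the class function $x\mapsto\sum_S z^{n-|S|}a[x,S]$, tensored with $e^\al$, and let
\[
 K(a,b;z)=\sum_{n\ge0}\frac{z^{-n}}{|\Gn|}\sum_{x\in\Gn}\sum_{S}
 (-1)^{|S|}\,a[x,S]\,b[x^{-1},S^c]\prod_C\bigl(-\xi(x(C))\bigr).
\]
Our main result (Theorems~\ref{th_va} and \ref{th_comp}) is that, for $b=v\otimes e^\be$, the formula
\[
 Y(a,z)b=\ep(\al,\be)\,z^{\langle\al,\be\rangle_\xi}
 \sum K(a',b';z)\,\bigl(T(z)a''\bigr)\,b''
\]
defines the vertex algebra structure of $\FG$. Here $\ep$ is the usual sign cocycle, the product is induction, and $a\mapsto\sum a'\otimes a''$ is restriction. The operators of \cite{FJW1} are the case $u=1$. No basis or set of generators enters the definition, and we prove the axioms by counting in $\Gn$, without the Heisenberg algebra. All the operations preserve virtual characters (Theorem~\ref{th_int}).

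Next let $\ka$ be a linear character of $\G$ of order $N$. Multiplication by $\ka$ is an isometry of $\Rz$. Consider the elements of $\Gn$ such that $\ka(x(C))=e^{2\pi i|C|/N}$ for every cycle $C$. On class functions supported on these elements, the operations $T$ and $K$ yield the twisted vertex operators of all vectors (Theorem~\ref{th_quasi}). Allowing sublattices and rational weights, we obtain every irreducible twisted module of every positive definite even lattice, for the standard lifts of all its isometries (Theorem~\ref{th_tw} and Proposition~\ref{prop_all}).

For subgroups of $SU_2$ this extends the McKay correspondence of \cite{FJW1} to the basic representations of all affine Lie algebras (Theorem~\ref{th_mck}). The types $D_{2l}^{(2)}$ and $D_4^{(3)}$, which the isometry $-1$ does not reach, are included. The non-simply-laced case was named as a further direction in \cite{FJW1}. On the level of diagrams, the use of a normal subgroup goes back to Slodowy \cite{Sl} (cf.\ \cite{JWZ}).

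The vertex algebras and modules themselves are known; what is new is their construction from the groups. We borrow several ideas. Twisting a bialgebra by a bicharacter to get a vertex algebra is due to Borcherds \cite{B2}, who prescribes the bicharacter on generators; Joyce \cite{Jo} gave a topological construction of the same shape. The use of bicharacters for the correction term of twisted vertex operators comes from Anguelova and Bergvelt \cite{AB}. Our twisted operators are written as quasi modules in the sense of Li \cite{Li2} (cf.\ \cite{JKLT} for lattices). The first return map is the canonical projection of Kerov, Olshanski and Vershik \cite{KOV}, studied for wreath products by Strahov \cite{St}. The count which gives us translation covariance is the one behind the consistency of Ewens measures in those works.

In Sect.~\ref{sect_wr} we discuss first return maps, and in Sect.~\ref{sect_op} the operations $T$ and $K$. Sect.~\ref{sect_va} constructs the vertex algebra and Sect.~\ref{sect_tw} its twisted modules. Sect.~\ref{sect_mck} treats subgroups of $SU_2$. In Sect.~\ref{sect_ch} we compute the vertex operators of irreducible characters.

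\section{Preliminaries on wreath products}\label{sect_wr}

\subsection{First return maps}
For a finite set $I$, let $\G_I$ be the group of bijections of $I\times\G$ which commute with right multiplication by $\G$. For $I=[n]=\{1,\dots,n\}$ this is $\Gn$. An element $x\in\G_I$ induces a permutation of $I$, whose orbits we call the \emph{cycles} of $x$. If $i$ lies in a cycle $C$, then $x^{|C|}(i,1)=(i,g)$ for some $g\in\G$. The conjugacy class of $g$ is the \emph{cycle product} $x(C)$. The element $x^{-1}$ has the same cycles, with inverse cycle products.

For $S\subset I$ and $p\in S\times\G$ set $x_S(p)=x^k(p)$, where $k\ge1$ is least with $x^k(p)\in S\times\G$. This map commutes with $\G$ and has inverse $(x^{-1})_S$, so $x_S\in\G_S$. The construction is compatible with relabelling $I$ and with conjugation by $\G^I$. We write $S^c=I\setminus S$. If $J$ is a union of cycles, then $x=x_J\times x_{J^c}$.

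\begin{lemma}\label{lem_ret}
\begin{enumerate}
\item[(a)] $(x_S)_{S'}=x_{S'}$ for $S'\subset S$.
\item[(b)] The cycles of $x_S$ are the nonempty sets $C\cap S$, and the cycle product of $C\cap S$ is $x(C)$.
\item[(c)] Let $y\in\Gn$. The elements $x\in\G_{n+1}$ with $x_{[n]}=y$ are the $y\times g$, $g\in\G$, together with $n|\G|$ elements of which $\{n+1\}$ is not a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
The $x_S$-orbit of a point is obtained from its $x$-orbit by deleting the terms outside $S\times\G$. This gives (a) and (b). If $\{n+1\}$ is not a cycle, then $p=x^{-1}(n+1,1)$ lies in $[n]\times\G$. Each such $p$ comes from exactly one $x$ over $y$, namely $x(ph)=(n+1,h)$ and $x(n+1,h)=y(ph)$ for $h\in\G$, and $x=y$ elsewhere.
\end{proof}

\subsection{The bialgebra $\RG$}
We recall some facts from \cite{M, FJW1}. Let $\G^*$ be the set of irreducible characters of $\G$, and let $\RG=\bigoplus_nR(\Gn)$. We evaluate $u\in\RG$ on $\G_I$ through its component in $R(\G_{|I|})$. Induction and restriction make $\RG$ a commutative and cocommutative bialgebra:
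\[
 (uv)(x)=\sum_Ju(x_J)v(x_{J^c}),\qquad (\Delta u)(x,y)=u(x\times y).
\]
Here and below $J$ runs over the unions of cycles of $x$. The pointwise product on $\Gn$ is denoted by $*$.

For $\al\in R(\G)$ put $\eta(\al)(x)=\prod_C\al(x(C))$, and let $\eta_n(\al)$ be this function on $\Gn$. If $\al$ is the character of $V$, then $\eta_n(\al)$ is the character of $V^{\otimes n}$. If $\al$ is a virtual character, so is $\eta_n(\al)$. Let $\sigma_n(\al)\in R(\Gn)$ take the value $n\,\al(x(C))$ when $x$ has a single cycle $C$, and $0$ otherwise. Then $\RG$ is the polynomial algebra on the primitive elements $\sigma_n(\g)$, $n\ge1$, $\g\in\G^*$, and
\begin{equation}\label{eq_exp}
 \sum_{n\ge0}\eta_n(\al)z^n=\exp\Bigl(\sum_{n\ge1}\frac1n\sigma_n(\al)z^n\Bigr).
\end{equation}
A class function $\psi$ on $\G$ is \emph{self-dual} if $\psi(g)=\psi(g^{-1})$. It defines a symmetric bilinear form on $\RG$, and in particular on $R(\G)$:
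\[
 \langle u,v\rangle_\psi=\sum_{n\ge0}\frac1{|\Gn|}\sum_{x\in\Gn}\eta(\psi)(x)\,u(x)\,v(x^{-1}).
\]

\subsection{Values on marked elements}
Let $\E=\RG\otimes\C[R(\G)]$, where the second factor is the group algebra of the additive group $R(\G)$. It is a bialgebra with $e^\al e^\be=e^{\al+\be}$ and $\Delta e^\al=e^\al\otimes e^\al$. We say that $a=ue^\al$ has \emph{charge} $\al$. The letters $a,b,c$ will denote elements of charges $\al,\be,\g$.

We use the following form of Sweedler's notation. If $a\bu$ occurs $k$ times in a product, the $k$ tensor factors of the iterated coproduct of $a$ are put in these places and the result is summed. The order is immaterial by cocommutativity, and every factor has charge $\al$.

For $x\in\G_I$, $S\subset I$ and $a=ue^\al$ we define
\begin{equation}\label{eq_mark}
 a[x,S]=u(x_S)\prod_{C\cap S=\emptyset}\al(x(C)).
\end{equation}
Since $a[x,I]=u(x)$, these values and the charge determine $a$.

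\begin{lemma}\label{lem_mark}
We have
\begin{align*}
 (ab)[x,S]&=\sum_Ja[x_J,S\cap J]\;b[x_{J^c},S\cap J^c],\\
 a[x\times y,S\sqcup S']&=a\bu[x,S]\;a\bu[y,S'].
\end{align*}
\end{lemma}

\begin{proof}
Let $b=ve^\be$. To choose $J$ is to choose some of the cycles which meet $S$ and some of those which miss $S$. By Lemma~\ref{lem_ret}, summing over the first choice gives $(uv)(x_S)$. Summing over the second gives $\prod_{C\cap S=\emptyset}(\al+\be)(x(C))$. The other identity follows from $(x\times y)_{S\sqcup S'}=x_S\times y_{S'}$.
\end{proof}

\section{Translations and weighted contractions}\label{sect_op}

\subsection{The operator $T(z)$}
For $k\ge0$ let $T_ka$ be the element of charge $\al$ such that
\[
 (T_ka)[x,I]=\sum_{S\subset I,\ |S^c|=k}a[x,S],\qquad x\in\G_I.
\]
Thus $T_k$ maps $R(\Gn)e^\al$ to $R(\G_{n+k})e^\al$. Put $T(z)=\sum_kT_kz^k$ and $D=T_1$. Directly from the definition,
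\begin{equation}\label{eq_Tex}
 T(z)e^\al=\sum_{n\ge0}z^n\eta_n(\al)e^\al,\qquad
 T_k\sigma_n(\al)=\binom{n+k-1}{k}\sigma_{n+k}(\al).
\end{equation}

\begin{proposition}\label{prop_T}
The operator $T(z)$ preserves the product and the coproduct of $\E$, and $T(z)T(w)=T(z+w)$. In particular $T(z)=e^{zD}$, and $D$ is a derivation and a coderivation.
\end{proposition}

\begin{proof}
For $S'\subset S$, Lemma~\ref{lem_ret}(a),(b) shows that $a[x,S']$ is the product of $a[x_S,S']$ and $\prod_{C\cap S=\emptyset}\al(x(C))$. Hence
\begin{equation}\label{eq_T}
 (T(z)a)[x,S]=\sum_{S'\subset S}z^{|S\setminus S'|}a[x,S'].
\end{equation}
The binomial theorem now gives $T(z)T(w)=T(z+w)$. The first assertion follows by summing the two identities of Lemma~\ref{lem_mark} over all marked subsets, with a factor $z$ for each unmarked point.
\end{proof}

\subsection{The contraction $K_\psi$}
For a self-dual $\psi\in R(\G)$ we define
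\begin{equation}\label{eq_K}
 K_\psi(a,b;z)=\sum_{n\ge0}\frac{z^{-n}}{|\Gn|}\sum_{x\in\Gn}\sum_{S\subset[n]}f^\psi_{a,b}(x,S),
\end{equation}
where
\[
 f^\psi_{a,b}(x,S)=(-1)^{|S|}\,\eta(-\psi)(x)\,a[x,S]\,b[x^{-1},S^c].
\]
If $a\in R(\G_p)e^\al$ and $b\in R(\G_q)e^\be$, only $n=p+q$ contributes. So $K_\psi(a,b;z)$ is a polynomial in $z^{-1}$, and $K_\psi(e^\al,e^\be;z)=1$.

\begin{proposition}\label{prop_K}
\begin{enumerate}
\item[(a)] $K_\psi(a,b;z)=K_\psi(b,a;-z)$.
\item[(b)] $K_\psi(ab,c;z)=K_\psi(a,c\bu;z)K_\psi(b,c\bu;z)$, and $K_\psi(1,\cdot\,;z)$ is the counit. The same holds in the second argument.
\item[(c)] $K_{\psi+\psi'}(a,b;z)=K_\psi(a\bu,b\bu;z)K_{\psi'}(a\bu,b\bu;z)$.
\item[(d)] As power series in $t$ and $t'$,
\[
 K_\psi(T(t)a,T(t')b;z)=\Bigl(1+\frac{t-t'}{z}\Bigr)^{\langle\al,\be\rangle_\psi}K_\psi(a,b;z+t-t').
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), replace $(x,S)$ by $(x^{-1},S^c)$ and use self-duality.

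Given functions $f,f'$ of pairs $(x,S)$ which are invariant under relabelling, put
\[
 (f\star f')(x,S)=\sum_Jf(x_J,S\cap J)f'(x_{J^c},S\cap J^c).
\]
Since $|\Gn|=\binom nj|\G_j||\G_{n-j}|$, the summation in (\ref{eq_K}) turns $\star$ into the ordinary product. Lemma~\ref{lem_mark} and the expansion of $\prod_C(-\psi-\psi')(x(C))$ give
\[
 f^\psi_{ab,c}=f^\psi_{a,c\bu}\star f^\psi_{b,c\bu},\qquad
 f^{\psi+\psi'}_{a,b}=f^\psi_{a\bu,b\bu}\star f^{\psi'}_{a\bu,b\bu}.
\]
Also $1[x,S]=0$ unless $n=0$. This proves (b) and (c).

For (d), let $K^{(n)}(a,b)$ be the coefficient of $z^{-n}$. By (\ref{eq_T}) we have $(Da)[x,S]=\sum_{i\in S}a[x,S\setminus i]$. In $K^{(n+1)}(Da,b)$ all $n+1$ values of $i$ contribute equally. Taking $i=n+1$, we find that $K^{(n+1)}(Da,b)$ equals
\[
 -\frac1{|\G||\Gn|}\sum_{S\subset[n]}\ \sum_{x\in\G_{n+1}}
 (-1)^{|S|}\eta(-\psi)(x)\,a[x,S]\,b[x^{-1},[n]\setminus S].
\]
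Fix $y=x_{[n]}$ and apply Lemma~\ref{lem_ret}. For the $n|\G|$ elements of which $\{n+1\}$ is not a cycle, the summand is $f^\psi_{a,b}(y,S)$. For $x=y\times g$ it is $-\psi(g)\al(g)\be(g^{-1})f^\psi_{a,b}(y,S)$. Therefore
\[
 K^{(n+1)}(Da,b)=\bigl(\langle\al,\be\rangle_\psi-n\bigr)K^{(n)}(a,b),
\]
while $K^{(0)}(Da,b)=0$. Iterating, we obtain
\[
 K_\psi(T(t)a,b;z)=\sum_nK^{(n)}(a,b)\,z^{-n}(1+t/z)^{\langle\al,\be\rangle_\psi-n}.
\]
This is (d) for $t'=0$. The general case follows by (a).
\end{proof}

\section{Vertex algebras and $\FG$}\label{sect_va}

\subsection{Vertex operators $Y(a,z)$}
From now on we fix a self-dual $\xi\in R(\G)$ and write $(\al,\be)=\langle\al,\be\rangle_\xi$ and $K=K_\xi$. Let $L\subset\Rz$ be a sublattice on which this form is integral; it may be degenerate. Let $R_L\subset\RG$ be the subalgebra generated by the $\eta_n(\al)$, or equivalently by the $\sigma_n(\al)$, for $\al\in L$. Then
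\[
 \FL=R_L\otimes\C[L]
\]
is a subbialgebra of $\E$, stable under all $T_k$ by (\ref{eq_Tex}). If $\xi$ is a virtual character we may take $L=\Rz$, and then $\FL=\FG$.

Give the elements of charge $\al$ the parity of $(\al,\al)$. Fix as usual a bimultiplicative map $\ep:L\times L\to\{\pm1\}$ with
\begin{equation}\label{eq_ep}
 \ep(\al,\be)\ep(\be,\al)=(-1)^{(\al,\be)+(\al,\al)(\be,\be)}.
\end{equation}
For $a,b\in\FL$ we define
\begin{equation}\label{eq_Y}
 Y(a,z)b=\ep(\al,\be)\,z^{(\al,\be)}K(a\bu,b\bu;z)\,(T(z)a\bu)\,b\bu\ \in\FL((z)).
\end{equation}

\begin{theorem}\label{th_va}
Formula (\ref{eq_Y}) makes $\FL$ a vertex superalgebra with vacuum $1$ and translation operator $D$.
\end{theorem}

\begin{proof}
We check the vacuum, translation and locality axioms \cite{K2}. We have $D1=0$, and Proposition~\ref{prop_K}(b) gives $Y(1,z)b=b$ and $Y(a,z)1=T(z)a$.

Put $\widetilde K(a,b;z)=\ep(\al,\be)z^{(\al,\be)}K(a,b;z)$. By Proposition~\ref{prop_K}(d), $\widetilde K(a,Db;z)=-\partial_z\widetilde K(a,b;z)$. Since $D$ is a derivation and a coderivation,
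\begin{align*}
 [D,Y(a,z)]b&=\widetilde K(a\bu,b\bu;z)(DT(z)a\bu)b\bu-\widetilde K(a\bu,Db\bu;z)(T(z)a\bu)b\bu\\
 &=\partial_zY(a,z)b.
\end{align*}

By Proposition~\ref{prop_K}(b),(d),
\[
 K(a,(T(w)b)c;z)=(1-w/z)^{(\al,\be)}K(a\bu,b;z-w)K(a\bu,c;z).
\]
As $T(w)$ preserves the coproduct, it follows that
\begin{align*}
 Y(a,z)Y(b,w)c={}&\widetilde K(a\bu,b\bu;z-w)\widetilde K(a\bu,c\bu;z)\widetilde K(b\bu,c\bu;w)\\
 &\cdot(T(z)a\bu)(T(w)b\bu)c\bu,
\end{align*}
with powers of $z-w$ expanded in nonnegative powers of $w$. By (\ref{eq_ep}) and Proposition~\ref{prop_K}(a),
\[
 \widetilde K(b,a;w-z)=(-1)^{(\al,\al)(\be,\be)}\widetilde K(a,b;z-w).
\]
The order of the pole at $z=w$ is bounded in terms of $a$ and $b$ alone. Hence a power of $z-w$ annihilates the supercommutator of $Y(a,z)$ and $Y(b,w)$.
\end{proof}

\subsection{The Heisenberg algebra and the operators $X(\al,z)$}
For $n>0$, let $a_{-n}(\al)$ be multiplication by $\sigma_n(\al)$, and let $a_n(\al)v=\langle\sigma_n(\al),v\bu\rangle_\xi\,v\bu$. Let $a_0(\al)$ act by $(\al,\be)$ in charge $\be$. Apart from the zero modes, these are the Heisenberg operators of \cite[Sect.~6]{FJW1}. The vertex operators defined there are
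\[
 X(\al,z)\,ve^\be=\ep(\al,\be)\sum_{m,n\ge0}z^{(\al,\be)+m-n}
 \langle\eta_n(-\al),v\bu\rangle_\xi\,\eta_m(\al)\,v\bu\,e^{\al+\be}.
\]
It is shown in loc.\ cit.\ that the characteristic map identifies all these operators with the usual ones on the Fock space $V_L$.

\begin{theorem}\label{th_comp}
For $\al\in L$ we have
\[
 Y(e^\al,z)=X(\al,z),\qquad Y(\sigma_1(\al),z)=\sum_{n\in\Z}a_n(\al)z^{-n-1}.
\]
The characteristic map is an isomorphism from $(\FL,Y)$ to the lattice vertex superalgebra $V_L$.
\end{theorem}

\begin{proof}
In $K(e^\al,ve^\be;z)$ only $S=\emptyset$ contributes, and the result is $\sum_nz^{-n}\langle\eta_n(-\al),v\rangle_\xi$. With (\ref{eq_Tex}) this gives the first formula.

Since $\sigma_1(\al)$ is primitive of charge $0$,
\[
 Y(\sigma_1(\al),z)b=\sum_{n\ge1}z^{n-1}\sigma_n(\al)b+K(\sigma_1(\al),b\bu;z)b\bu.
\]
Now $\sigma_1(\al)[x,S]$ vanishes unless $x$ has a single cycle and $|S|=1$. For $b=ve^\be$, the coefficient of $z^{-1}$ in $K(\sigma_1(\al),b;z)$ is thus $(\al,\be)$ times the counit of $v$. For $n\ge1$, Lemma~\ref{lem_ret}(c) shows that the coefficient of $z^{-n-1}$ is
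\[
 \frac{(n+1)\,n|\G|}{|\G_{n+1}|}\sum_y(\xi\al)(y(C))\,v(y^{-1})=\langle\sigma_n(\al),v\rangle_\xi,
\]
where $y$ runs over the elements of $\Gn$ with a single cycle $C$. This gives the second formula. The components of these fields generate $\FL$ from $1$, and a vertex superalgebra structure is determined by a generating family of fields \cite[Sect.~4.5]{K2}.
\end{proof}

\section{Twisted modules and linear characters of $\G$}\label{sect_tw}

\subsection{Admissible elements of $\Gn$}
Let $\ka$ be a linear character of $\G$ with $\ka^N=1$, and let $\om=e^{2\pi i/N}$. The map $\theta\al=\ka\al$ is an isometry of $R(\G)$. We put
\[
 \al_0=\frac1N\sum_{k=0}^{N-1}\theta^k\al,\qquad
 d(\al)=\frac12\sum_{k=1}^{N-1}(\theta^k\al,\al).
\]
Call $x\in\Gn$ \emph{admissible} if $\ka(x(C))=\om^{|C|}$ for every cycle $C$. If $\ka(\nu)=\om$, the admissible conjugacy classes are those which meet the coset $(\ker\ka)_n\cdot(\nu,\dots,\nu)$.

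For $u\in R(\Gn)$, let $\Pi u$ agree with $u$ on admissible elements and vanish elsewhere. We define two operators on $\E$ by
\[
 \Pi(ue^\al)=(\Pi u)e^{\al_0},\qquad
 \rho(ue^\al)=\om^n\,(\eta_n(\ka^{-1})*u)\,e^{\theta^{-1}\al}.
\]

\begin{lemma}\label{lem_Pi}
The maps $\rho$ and $\Pi$ are bialgebra endomorphisms, with $\rho^N=1$ and $\Pi\rho=\rho\Pi=\Pi$. Moreover
\begin{gather}
 \rho T(z)=T(\om z)\rho,\qquad K_\psi(\rho a,\rho b;\om z)=K_\psi(a,b;z),\label{eq_rho}\\
 K_{N\xi}(a,\Pi b;z)=\prod_{k=0}^{N-1}K(a\bu,\rho^kb\bu;z).\label{eq_Pi}
\end{gather}
\end{lemma}

\begin{proof}
Given $(x,S)$, put $q_C=\om^{|C\cap S|}\ka(x(C))^{-1}$, an $N$-th root of unity. Treating separately the cycles which meet $S$ and those which miss it, we find
\[
 (\rho a)[x,S]=a[x,S]\prod_Cq_C,\qquad
 (\Pi a)[x,S]=a[x,S]\prod_C\Bigl(\frac1N\sum_{k=0}^{N-1}q_C^k\Bigr).
\]
With Lemma~\ref{lem_mark} this gives the first sentence. Since $\prod_Cq_C=\om^{|S|}\eta(\ka^{-1})(x)$, the formulas (\ref{eq_rho}) follow from (\ref{eq_T}) and (\ref{eq_K}).

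The weight $N\xi$ cancels the factor $1/N$ on each cycle. Expanding the product of the sums over $k$ then gives
\[
 f^{N\xi}_{a,\Pi b}=f^\xi_{a\bu,b\bu}\star f^\xi_{a\bu,\rho b\bu}\star\dots\star f^\xi_{a\bu,\rho^{N-1}b\bu},
\]
which implies (\ref{eq_Pi}).
\end{proof}

We introduce the rational functions
\begin{align*}
 P_\psi(a,b;z,w)&=\prod_{k=1}^{N-1}K_\psi(a\bu,\rho^kb\bu;z-\om^kw),\\
 s(a;z)&=P_{\xi/2}(a\bu,a\bu;z,z),
\end{align*}
and write $P=P_\xi$. For $N=1$ they are given by the counit.

\begin{lemma}\label{lem_s}
We have $P_\psi(a,b;z,w)=P_\psi(b,a;w,z)$ and
\begin{gather*}
 s(ab;z)=s(a\bu;z)\,s(b\bu;z)\,P(a\bu,b\bu;z,z),\\
 s(T(t)a;z)=(1+t/z)^{d(\al)}s(a;z+t),\qquad s(\rho a;\om z)=s(a;z).
\end{gather*}
\end{lemma}

\begin{proof}
Proposition~\ref{prop_K}(a) and (\ref{eq_rho}) give
\[
 K_\psi(b,\rho^ka;w-\om^kz)=K_\psi(a,\rho^{-k}b;z-\om^{-k}w),
\]
whence the symmetry. By Proposition~\ref{prop_K}(b),
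\[
 s(ab;z)=s(a\bu;z)s(b\bu;z)P_{\xi/2}(a\bu,b\bu;z,z)P_{\xi/2}(b\bu,a\bu;z,z).
\]
The last two factors combine to $P$, by the symmetry and Proposition~\ref{prop_K}(c).

The $k$-th factor of $s(T(t)a;z)$ is
\[
 K_{\xi/2}\bigl(T(t)a\bu,T(\om^kt)\rho^ka\bu;(1-\om^k)z\bigr).
\]
By Proposition~\ref{prop_K}(d) it is $(1+t/z)^{(\theta^k\al,\al)/2}$ times the $k$-th factor of $s(a;z+t)$. The last identity follows from (\ref{eq_rho}).
\end{proof}

\subsection{Twisted vertex operators}
Assume that $L$ is even and $\theta$-stable. Let $\hs=\C L$, and let $\hs_0$ be its $\theta$-fixed subspace. There is a function $\phi:L\to\{\pm1\}$, equal to $1$ on $L\cap\hs_0$, such that
\[
 \phi(\al)\phi(\be)\ep(\al,\be)=\phi(\al+\be)\ep(\theta\al,\theta\be)
\]
(see \cite[Sect.~4.1]{BK}). The corresponding \emph{standard lift} of $\theta$ is
\[
 \hth(ue^\al)=\phi(\al)\,(\eta_n(\ka)*u)\,e^{\theta\al},\qquad u\in R(\Gn).
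\]
Apart from the sign it multiplies $a[x,S]$ by $\eta(\ka)(x)$, so it is an automorphism of $(\FL,Y)$. We assume that $\hth^N=1$, which can be arranged by doubling $N$.

The factor $\C[L]$ is now replaced by the following lattice datum, which is classified in \cite{Le, BK}. A \emph{vacuum space} is a space $\Omega=\bigoplus_{\mu\in\hs_0}\Omega_\mu$ with operators $U_\al:\Omega_\mu\to\Omega_{\mu+\al_0}$, $\al\in L$, such that $U_0=1$ and
\begin{align}
 U_\al U_\be&=\ep(\al,\be)\prod_{k=1}^{N-1}(1-\om^k)^{-(\theta^k\al,\be)}\,U_{\al+\be},\label{eq_U1}\\
 U_{\theta\al}&=\phi(\al)\,e^{2\pi i(\al,\mu+\al_0/2)}\,U_\al\quad\text{on }\Omega_\mu.\label{eq_U2}
\end{align}
If $\Omega_\mu\ne0$, applying (\ref{eq_U2}) $N$ times shows that
\[
 d(\al,\mu):=d(\al)+N(\al,\mu)=N(\al,\mu+\al_0/2)-(\al,\al)/2
\]
is an integer. We set
\[
 M(\Omega)=\bigoplus_\mu\Pi(R_L)e^\mu\otimes\Omega_\mu.
\]
For $a\in\FL$, $m\in\Pi(R_L)e^\mu$ and $f\in\Omega_\mu$ we define
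\begin{equation}\label{eq_Ytw}
\begin{split}
 Y^\ka(a,z)(m\otimes f)={}&z^{d(\al,\mu)}s(a\bu;z)K_{N\xi}(a\bu,m\bu;z)\\
 &\cdot(\Pi T(z)a\bu)\,m\bu\otimes U_\al f.
\end{split}
\end{equation}
Let $L_0$ act on $R(\Gn)e^\al$ by $n+(\al,\al)/2$, and let $\delta(z)=\sum_{n\in\Z}z^n$.

\begin{theorem}\label{th_quasi}
The space $M(\Omega)$ is an equivariant quasi module over $\FL$. That is, $Y^\ka(1,z)=1$,
\begin{equation}\label{eq_equiv}
 Y^\ka(\hth a,z)=Y^\ka(\om^{L_0}a,\om z),
\end{equation}
and for any $a,b$ there is a power $p$ of $z^N-w^N$ such that
\begin{align*}
 &t^{-1}\delta\Bigl(\frac{z-w}{t}\Bigr)p\,Y^\ka(a,z)Y^\ka(b,w)
 -t^{-1}\delta\Bigl(\frac{w-z}{-t}\Bigr)p\,Y^\ka(b,w)Y^\ka(a,z)\\
 &\qquad=w^{-1}\delta\Bigl(\frac{z-t}{w}\Bigr)p\,Y^\ka(Y(a,t)b,w).
\end{align*}
\end{theorem}

\begin{proof}
The first property is clear. Write $Y^\ka(a,z)=z^{d(\al,\mu)}O(a,z)\otimes U_\al$. Since $\rho m=m$, Lemmas~\ref{lem_Pi} and \ref{lem_s} give $O(\rho a,\om z)=O(a,z)$. For $a\in R(\Gn)e^\al$ we have $\hth a=\phi(\al)\om^n\rho^{-1}a$, so $O(\hth a,z)=\phi(\al)\om^nO(a,\om z)$. Hence (\ref{eq_equiv}) follows from (\ref{eq_U2}).

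Fix $m\otimes f$ as above and put
\begin{align*}
 G(z,w)={}&\ep(\al,\be)\,z^{d(\al,\mu)}w^{d(\be,\mu)}(z-w)^{(\al,\be)}
 \prod_{k=1}^{N-1}\Bigl(\frac{z-\om^kw}{1-\om^k}\Bigr)^{(\theta^k\al,\be)}\\
 &\cdot K(a\bu,b\bu;z-w)\,P(a\bu,b\bu;z,w)\,s(a\bu;z)\,s(b\bu;w)\\
 &\cdot K_{N\xi}(a\bu,m\bu;z)\,K_{N\xi}(b\bu,m\bu;w)\\
 &\cdot(\Pi T(z)a\bu)(\Pi T(w)b\bu)\,m\bu\otimes U_{\al+\be}f.
\end{align*}
There is a power $p$ of $z^N-w^N$, depending only on $a$ and $b$, such that $pG\in M(\Omega)[[z,w]][z^{-1},w^{-1}]$. We show that the three products in the theorem, applied to $m\otimes f$, are expansions of $G$.

By Lemma~\ref{lem_Pi} and Proposition~\ref{prop_K}(d),
\begin{align*}
 &z^{N(\al,\be_0)}K_{N\xi}(a,\Pi T(w)b;z)\\
 &\qquad=\prod_{k=0}^{N-1}(z-\om^kw)^{(\theta^k\al,\be)}\cdot K(a\bu,b\bu;z-w)P(a\bu,b\bu;z,w).
\end{align*}
Together with Proposition~\ref{prop_K}(b) and (\ref{eq_U1}), this shows that the first product $Y^\ka(a,z)Y^\ka(b,w)(m\otimes f)$ is $G(z,w)$ expanded in $|w|<|z|$.

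The expression $G$ is unchanged when $(a,z)$ and $(b,w)$ are interchanged. This follows from (\ref{eq_ep}), Proposition~\ref{prop_K}(a), the symmetry of $P$, and
\[
 \frac{w-\om^kz}{1-\om^k}=\frac{z-\om^{-k}w}{1-\om^{-k}}.
\]
So the second product is $G(z,w)$ expanded in $|z|<|w|$.

For the third we insert (\ref{eq_Y}) into (\ref{eq_Ytw}). By Lemma~\ref{lem_s} and Proposition~\ref{prop_K}(d),
\begin{align*}
 s((T(t)a)b;w)={}&\Bigl(1+\frac tw\Bigr)^{d(\al)}
 \prod_{k=1}^{N-1}\Bigl(1+\frac{t}{(1-\om^k)w}\Bigr)^{(\theta^k\al,\be)}\\
 &\cdot s(a\bu;w+t)\,s(b\bu;w)\,P(a\bu,b\bu;w+t,w).
\end{align*}
We also have $T(w)T(t)=T(w+t)$ and
\begin{gather*}
 K_{N\xi}(T(t)a,m;w)=(1+t/w)^{N(\al,\mu)}K_{N\xi}(a,m;w+t),\\
 d(\al+\be,\mu)=d(\al,\mu)+d(\be,\mu)+\sum_{k=1}^{N-1}(\theta^k\al,\be).
\end{gather*}
Multiplying these factors, we see that $Y^\ka(Y(a,t)b,w)(m\otimes f)$ is $G(w+t,w)$ expanded in $|t|<|w|$.

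It remains to multiply the identity
\[
 t^{-1}\delta\Bigl(\frac{z-w}{t}\Bigr)-t^{-1}\delta\Bigl(\frac{w-z}{-t}\Bigr)=w^{-1}\delta\Bigl(\frac{z-t}{w}\Bigr)
\]
by $pG$. On the right the delta function allows us to replace $z$ by $w+t$.
\end{proof}

\subsection{Irreducible twisted modules}
Suppose that $L$ is positive definite, so that $\FL\cong V_L$ is a vertex operator algebra, and that $\hth$ has order $N$. Following \cite{BDM}, define numbers $c_n$ and an operator $\Phi(z)$ by
\begin{gather*}
 \exp\Bigl(-\sum_{n\ge1}c_nt^{n+1}\partial_t\Bigr)t=\frac{(1+t)^N-1}{N},\\
 \Phi(z)=(Nz^{N-1})^{L_0}\exp\Bigl(-\sum_{n\ge1}c_nz^{-n}L_n\Bigr),
\end{gather*}
where the $L_n$ are the Virasoro operators. Li \cite[Sect.~2]{Li2} proved that the change of coordinate
\begin{equation}\label{eq_Li}
 Y_{\rm quasi}(a,z)=Y_{\rm tw}(\Phi(z)a,z^N)
\end{equation}
is a bijection between equivariant quasi module structures and weak $\hth$-twisted module structures on a vector space.

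\begin{theorem}\label{th_tw}
Under (\ref{eq_Li}), each $M(\Omega)$ is a weak $\hth$-twisted $\FL$-module. Every irreducible $\hth$-twisted module is isomorphic to some $M(\Omega)$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{th_quasi}. Let $W$ be an irreducible twisted module. For $\be\in\hs$, let $\be^{(n)}$ be its component in the $\om^n$-eigenspace of $\theta$. We use the description of $W$ in \cite[Sect.~4]{BK}. Let $h_n(\al)$ be $N$ times the mode $\al^W_{(n/N)}$ of that paper, and let $U_\al$ be $N^{(\al,\al)/2}$ times its operator $U^W_\al$. In this notation the description is as follows.

One has $[h_m(\al),h_{-n}(\be)]=\delta_{m,n}Nn(\al,\be^{(n)})$. The module $W$ is the tensor product of the polynomial algebra on the $h_{-n}(\be)=h_{-n}(\be^{(n)})$, $n>0$, with the space $\Omega$ of vectors killed by all $h_n(\al)$, $n>0$. The latter is the sum of the spaces $\Omega_\mu$ on which $h_0(\al)=N(\al,\mu)$. The $U_\al$ act on $\Omega$ and make it a vacuum space. Finally, on the part of $W$ over $\Omega_\mu$,
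\begin{align*}
 &(Nz^{N-1})^{(\al,\al)/2}\,Y_W(e^\al,z^N)\\
 &\qquad=z^{d(\al,\mu)}\exp\Bigl(\sum_{n\ge1}\frac{h_{-n}(\al)}{n}z^n\Bigr)
 \exp\Bigl(-\sum_{n\ge1}\frac{h_n(\al)}{n}z^{-n}\Bigr)U_\al.
\end{align*}

Now $\be^{(n)}$ is the function which equals $\be$ where $\ka=\om^n$ and vanishes elsewhere. Hence $\Pi\sigma_n(\be)=\sigma_n(\be^{(n)})$, and $h_{-n}(\be)\mapsto\Pi\sigma_n(\be)$ identifies $W$ with $M(\Omega)$. For $n>0$ the operator $h_n(\al)$ becomes $Na_n(\al)$, the annihilation operator for the weight $N\xi$.

Since $s(e^\al;z)=1$, the first computation in Theorem~\ref{th_comp} and (\ref{eq_exp}) identify the right side of the last display with $Y^\ka(e^\al,z)$. The left side is $Y_W(\Phi(z)e^\al,z^N)$, because $L_ne^\al=0$ for $n>0$. So the two twisted module structures agree on the vectors $e^\al$. These generate the vertex algebra $\FL$, and hence the structures coincide.
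\end{proof}

For $N=1$ the theorem describes the irreducible untwisted modules. The next proposition shows that our setting covers all even lattices and all isometries of finite order.

\begin{proposition}\label{prop_all}
Let $Q$ be an even lattice of rank $r$ with an isometry $\tau$, and let $\tau^N=1$. For $\G=(\Z/2)^r\times\Z/N$ there are a self-dual $\xi\in\frac1N\Rz$, a linear character $\ka$ of order $N$, and a sublattice $L\subset\Rz$, such that $(L,\theta)\cong(Q,\tau)$.
\end{proposition}

\begin{proof}
Let $(A_{ij})$ be a Gram matrix of $Q$, and let $g_1,\dots,g_r$ generate the character group of $(\Z/2)^r$. Put
\[
 \xi'=-\sum_i\frac{A_{ii}}2g_i+\sum_{i<j}\Bigl(A_{ij}-\frac{A_{ii}+A_{jj}}2\Bigr)g_ig_j.
\]
Then $\langle1-g_i,1-g_j\rangle_{\xi'}=A_{ij}$, so we may identify $Q$ with the span of the $1-g_i$. Let $\ka$ be a faithful character of $\Z/N$, and let $\xi=\xi'/N$, both pulled back to $\G$. The injective map $q\mapsto\sum_{k=0}^{N-1}\ka^k\,\tau^{-k}(q)$ preserves the forms and carries $\tau$ to $\theta$.
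\end{proof}

\section{Affine Lie algebras and the McKay correspondence}\label{sect_mck}

Let $\G\ne1$ be a finite subgroup of $SU_2$, and let $\xi=2-\pi$, where $\pi$ is the character of $\C^2$. By \cite{Mc}, $\G^*$ is the set of simple roots of an affine diagram of ADE type. For a normal subgroup $\G'\ne1$, let $L$ be spanned by the irreducible characters whose kernel does not contain $\G'$. These form a proper subdiagram, so $L$ is a positive definite root lattice. By Theorem~\ref{th_comp} and \cite{FK}, $\FL$ is the simple affine vertex operator algebra of level one for the corresponding Lie algebra $\gs$, which is its subspace of weight one.

For $\G'=\G$ the space $\FL$ is the space $\overline{\mathcal F}_\G$ of \cite[Sect.~7]{FJW1}, and the fields of weight one give the basic representation constructed there. Now let $\G'=\ker\ka$, where $\ka$ has order $N$, be as in the following table. We write $\mathsf C_n$ and $\mathsf D_n$ for the cyclic and binary dihedral groups of order $n$, and $\mathsf T$, $\mathsf O$ for the binary tetrahedral and octahedral groups.
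\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|l|l|l}
 \G&\G'&N&\gs&\text{twisted}&\text{untwisted}\\ \hline
 \mathsf D_{4l},\ l\ge2&\mathsf C_{2l}&2&D_{l+1}&D_{l+1}^{(2)}&B_l^{(1)}\\
 \mathsf D_{8l-8},\ l\ge3&\mathsf D_{4l-4}&2&A_{2l-1}&A_{2l-1}^{(2)}&C_l^{(1)}\\
 \mathsf O&\mathsf T&2&E_6&E_6^{(2)}&F_4^{(1)}\\
 \mathsf T&\mathsf D_8&3&D_4&D_4^{(3)}&G_2^{(1)}\\
 \mathsf D_{8l+4},\ l\ge1&\mathsf C_{2l+1}&4&A_{2l}&A_{2l}^{(2)}&
\end{array}
\]
The last two columns contain every affine type which is not untwisted ADE.

\begin{theorem}\label{th_mck}
Let $(\G,\G')$ be a pair in the table.
\begin{enumerate}
\item[(a)] There is a vacuum space $\Omega$ such that the components of $Y^\ka(a,z)$, $a\in\gs$, define on $M(\Omega)$ the basic representation of the twisted affine algebra in the table.
\item[(b)] In the first four rows, the components of $Y(a,z)$ for $\hth$-fixed $a\in\gs$ generate from $1\in\FL$ the basic representation of the untwisted affine algebra in the table.
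\end{enumerate}
\end{theorem}

\begin{proof}
The diagram of $L$ is the affine diagram of $\G$ with the powers of $\ka$ removed. For $\mathsf O$ we remove the two ends of the long chain of $E_7^{(1)}$, which $\theta$ interchanges. For $\mathsf T$ we remove the three ends of $E_6^{(1)}$, which $\theta$ permutes cyclically.

The diagram of $\mathsf D_{4m}$ is a chain of $m-1$ characters of degree two, with two linear characters attached at each end. If $\ka$ is trivial on $\mathsf C_{2m}$, then $1$ and $\ka$ lie at the same end, and $\theta$ fixes the chain and interchanges the other two linear characters. Otherwise $\ka$ lies at the opposite end and $\theta$ reverses the chain; then $\ka$ has order $2$ for even $m$ and order $4$ for odd $m$. So in each row $\gs$ has the stated type, and $\theta$ is a diagram automorphism of order $r$, where $r=3$ for $\mathsf T$ and $r=2$ otherwise.

The product $e^\al\cdot\hth e^\al\cdots\hth^{r-1}e^\al$ in the $\ep$-twisted group algebra is fixed by $\hth$, since $\phi=1$ on $L\cap\hs_0$. By (\ref{eq_ep}) this means
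\[
 \hth^re^\al=(-1)^{(\al,\theta\al+\dots+\theta^{r-1}\al)}e^\al.
\]
Evaluating on simple roots, we find a nontrivial sign only for $A_{2l}$. Thus $\hth$ has order $N$ in every row.

An irreducible $\hth$-twisted module exists \cite{DL, BK}, and by Theorem~\ref{th_tw} it has the form $M(\Omega)$. For $a\in\gs$ we have $\Phi(z)a=Nz^{N-1}a$, so the components of $Y^\ka(a,z)$ are the twisted modes of $a$ multiplied by $N$. By \cite{Li1}, the irreducible twisted modules are irreducible integrable highest weight modules of level one for the $\hth$-twisted affinization of $\gs$. This algebra has type $X^{(r)}$ if $\gs$ has type $X$ \cite[Theorem~8.5]{K1}. Its integrable highest weights of level one are conjugate to $\Lambda_0$ under diagram automorphisms \cite[Sect.~12.4]{K1}. This proves (a).

In the first four rows $\hth$ has order $r$ and fixes $e^\g$ for each $\theta$-fixed simple root $\g$. After a change of signs it therefore permutes the Chevalley generators. Its fixed subalgebra has type $B_l$, $C_l$, $F_4$ or $G_2$, and the long roots have square length $2$. So $1$ generates an integrable highest weight module of weight $\Lambda_0$ over the affinization of this subalgebra, and such a module is irreducible \cite[Corollary~10.4]{K1}.
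\end{proof}

\section{Structure constants and irreducible characters of $\Gn$}\label{sect_ch}

Let $\G$ be arbitrary again, let $\xi$ be a virtual character, and let $L=\Rz$. The irreducible characters $\chi^\la$ of the groups $\Gn$ are indexed by partition-valued functions $\la$ on $\G^*$.

Take variables $t_1,\dots,t_k$, and attach to each $t_p$ a character $\al^p\in\G^*$. Let $s_\la(t)$ be the product over $\g\in\G^*$ of the Schur polynomials $s_{\la(\g)}$ in the variables attached to $\g$. Given $\al\in L$, put $t_0=0$ and $\al^0=\al-\sum_{p\ge1}\al^p$. Define $t'_q$ and $\be^q$ in the same way for $\be\in L$.

\begin{theorem}\label{th_int}
As power series in the variables $t$ and $t'$,
\begin{align*}
 &\sum_{\la,\mu}s_\la(t)s_\mu(t')\,Y(\chi^\la e^\al,z)\,\chi^\mu e^\be\\
 &\quad=\ep(\al,\be)\prod_{p,q\ge0}(z+t_p-t'_q)^{(\al^p,\be^q)}
 \prod_{p\ge0}T(z+t_p)e^{\al^p}\prod_{q\ge0}T(t'_q)e^{\be^q}.
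\end{align*}
The $\Z$-span of the vectors $\chi^\la e^\al$ is stable under the $T_k$ and is a vertex superalgebra over $\Z$. On it $K$ takes values in $\Z[z^{-1}]$.
\end{theorem}

\begin{proof}
The Cauchy identity \cite[Ch.~I, Sect.~4 and App.~B]{M} and (\ref{eq_Tex}) give
\[
 \sum_\la s_\la(t)\chi^\la e^\al=\prod_{p\ge0}T(t_p)e^{\al^p}.
\]
By Proposition~\ref{prop_T} this element is group-like, and $T(z)$ acts on it by replacing each $t_p$, including $t_0$, by $z+t_p$. By Proposition~\ref{prop_K}(b),(d),
\[
 \sum_{\la,\mu}s_\la(t)s_\mu(t')K(\chi^\la e^\al,\chi^\mu e^\be;z)
 =\prod_{p,q\ge0}\Bigl(1+\frac{t_p-t'_q}{z}\Bigr)^{(\al^p,\be^q)}.
\]
The formula now follows from (\ref{eq_Y}). All the exponents are integers, and the $\eta_n(\al^p)$ and $\eta_n(\be^q)$ are virtual characters. The nonzero Schur polynomials form a $\Z$-basis of the symmetric polynomials, and the number of variables is arbitrary. This gives the remaining assertions.
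\end{proof}

\begin{remark}
Under the characteristic map this $\Z$-span is the integral form of Borcherds \cite{B1}. Its stability is not evident from the definitions of $T$ and $K$, because first return maps are not homomorphisms. For the same reason our construction is one of characters, and we do not claim that it lifts to functors.
\end{remark}

\begin{thebibliography}{FJW2}

\bibitem[AB]{AB} I.~Anguelova and M.~Bergvelt, \emph{Quadratic differential operators, bicharacters and $\bullet$ products}, arXiv:1109.1894.

\bibitem[BK]{BK} B.~Bakalov and V.~Kac, \emph{Twisted modules over lattice vertex algebras}, in: Lie theory and its applications in physics V, World Scientific, 2004; arXiv:math/0402315.

\bibitem[BDM]{BDM} K.~Barron, C.~Dong and G.~Mason, \emph{Twisted sectors for tensor product vertex operator algebras associated to permutation groups}, Comm. Math. Phys. \textbf{227} (2002), 349--384.

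\bibitem[B1]{B1} R.~Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Natl. Acad. Sci. USA \textbf{83} (1986), 3068--3071.

\bibitem[B2]{B2} R.~Borcherds, \emph{Quantum vertex algebras}, arXiv:math/9903038.

\bibitem[CL]{CL} S.~Cautis and A.~Licata, \emph{Vertex operators and 2-representations of quantum affine algebras}, arXiv:1112.6189.

\bibitem[DL]{DL} C.~Dong and J.~Lepowsky, \emph{The algebraic structure of relative twisted vertex operators}, J. Pure Appl. Algebra \textbf{110} (1996), 259--295.

\bibitem[FJW1]{FJW1} I.~Frenkel, N.~Jing and W.~Wang, \emph{Vertex representations via finite groups and the McKay correspondence}, Internat. Math. Res. Notices (2000), no.~4, 195--222.

\bibitem[FJW2]{FJW2} I.~Frenkel, N.~Jing and W.~Wang, \emph{Twisted vertex representations via spin groups and the McKay correspondence}, Duke Math. J. \textbf{111} (2002), 51--96.

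\bibitem[FK]{FK} I.~Frenkel and V.~Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. \textbf{62} (1980), 23--66.

\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem[FW]{FW} I.~Frenkel and W.~Wang, \emph{Virasoro algebra and wreath product convolution}, J. Algebra \textbf{242} (2001), 656--671.

\bibitem[JKLT]{JKLT} N.~Jing, F.~Kong, H.~Li and S.~Tan, \emph{$(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for nonlocal vertex algebras}, arXiv:2008.05982.

\bibitem[JWZ]{JWZ} N.~Jing, D.~Wang and H.~Zhang, \emph{Poincar\'e series, exponents of affine Lie algebras, and McKay--Slodowy correspondence}, arXiv:1811.11901.

\bibitem[JW]{JW} N.~Jing and W.~Wang, \emph{Twisted vertex representations and spin characters}, arXiv:math/0104127.

\bibitem[Jo]{Jo} D.~Joyce, \emph{Ringel--Hall style vertex algebra and Lie algebra structures on the homology of moduli spaces}, preprint.

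\bibitem[K1]{K1} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[K2]{K2} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem[KP]{KP} V.~Kac and D.~Peterson, \emph{112 constructions of the basic representation of the loop group of $E_8$}, in: Anomalies, geometry, topology, World Scientific, 1985.

\bibitem[KOV]{KOV} S.~Kerov, G.~Olshanski and A.~Vershik, \emph{Harmonic analysis on the infinite symmetric group}, Invent. Math. \textbf{158} (2004), 551--642.

\bibitem[LT]{LT} A.~Lascoux and J.-Y.~Thibon, \emph{Vertex operators and the class algebras of symmetric groups}, J. Math. Sci. \textbf{121} (2004), 2380--2392.

\bibitem[Le]{Le} J.~Lepowsky, \emph{Calculus of twisted vertex operators}, Proc. Natl. Acad. Sci. USA \textbf{82} (1985), 8295--8299.

\bibitem[Li1]{Li1} H.~Li, \emph{Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules}, Contemp. Math. \textbf{193} (1996), 203--236.

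\bibitem[Li2]{Li2} H.~Li, \emph{Twisted modules and quasi-modules for vertex operator algebras}, Contemp. Math. \textbf{442} (2007); arXiv:math/0603143.

\bibitem[M]{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[Mc]{Mc} J.~McKay, \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. \textbf{37} (1980), 183--186.

\bibitem[Se]{Se} G.~Segal, \emph{Unitary representations of some infinite dimensional groups}, Comm. Math. Phys. \textbf{80} (1981), 301--342.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem[St]{St} E.~Strahov, \emph{Generalized regular representations of big wreath products}, arXiv:2303.11671.

\bibitem[W1]{W1} W.~Wang, \emph{Equivariant K-theory, wreath products, and Heisenberg algebra}, Duke Math. J. \textbf{103} (2000), 1--23.

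\bibitem[W2]{W2} W.~Wang, \emph{Vertex algebras and the class algebras of wreath products}, arXiv:math/0203004.

\end{thebibliography}

\end{document}
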